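\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{A sharp threshold for the Banach-valued bilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bilinear Hilbert transform of functions with values in three Banach spaces linked by a bounded trilinear form. For infinite-dimensional $L^{q_j}$ spaces, commutative or not, we prove that it is bounded for every such form if and only if $\sum_j 1/\max(q_j,q_j')>1$. In particular, the UMD property is not sufficient. Necessity follows from a condition on type and cotype that we obtain for arbitrary infinite-dimensional spaces. On the good side of the threshold we prove, in intermediate UMD spaces, bounds that are uniform over all convex and all monotone sets in the frequency plane. The multilinear Hilbert transforms of higher degree fail for some form on any infinite-dimensional spaces.
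\end{abstract}

\maketitle

\section{Introduction}

Outer $L^p$ spaces were proposed by Do and Thiele \cite{DT} as a language for time-frequency analysis. In this language, a bound for a modulation invariant form combines a H\"older inequality on the space of wave packets with one embedding theorem for each function. To leave the local $L^2$ range, one measures wave packets first along trees and then along strips. This leads to the double iterated spaces of Uraltsev \cite{U}, which grew out of \cite{DO2} and whose duality theory is due to Fraccaroli \cite{F}. Two of their main applications concern the bilinear Hilbert transform: the uniform bounds of \cite{UW} and the Banach-valued bounds of \cite{AU1}.

In the second application, the exponent attached to trees is dictated by the geometry of the Banach space, and H\"older's inequality ties the three exponents together. The resulting hypothesis has no counterpart for bilinear Calder\'on--Zygmund operators, for which the UMD property is enough \cite{DLMV1}. We show that it reflects a true threshold. On one side the bilinear Hilbert transform can fail. On the other side, the singular line can be replaced by the boundary of any convex set.

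We first fix the setting. Banach spaces are complex. Let $\mathcal S(X)$ be the class of functions on $\R$ with values in a finite-dimensional subspace of $X$ whose Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$ is smooth and compactly supported. Given a bounded trilinear form $\Pi$ on $X_1\times X_2\times X_3$ and a measurable set $S\subseteq\R^2$, we put
\[
\Lambda_{S,\Pi}(f_1,f_2,f_3)=\int_S\Pi\big(\widehat f_1(\xi),\widehat f_2(\eta),\widehat f_3(-\xi-\eta)\big)\,d\xi\,d\eta,\qquad f_j\in\mathcal S(X_j).
\]
A \emph{H\"older triple} is a point $\mathbf p\in(1,\infty)^3$ with $\sum_j1/p_j=1$. We write $\norm{S}_{\Pi,\mathbf p}$ for the best constant $C\in[0,\infty]$ in
\[
\abs{\Lambda_{S,\Pi}(f_1,f_2,f_3)}\le C\prod_{j=1}^3\norm{f_j}_{L^{p_j}(\R;X_j)}.
\]
The half-plane $S_0=\{\eta>\xi\}$ corresponds to the bilinear Hilbert transform, because
\[
\int_\R\mathrm{p.v.}\!\int_\R\Pi\big(f_1(x-t),f_2(x+t),f_3(x)\big)\frac{dt}{t}\,dx=\pi i\,(2\Lambda_{S_0,\Pi}-\Lambda_{\R^2,\Pi})(f_1,f_2,f_3).
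\]
We call $S$ \emph{monotone} if $(\xi,\eta)\in S$, $\xi'\le\xi$ and $\eta'\ge\eta$ imply $(\xi',\eta')\in S$. The epigraph of any nondecreasing function is an example.

Our main result is a characterization.

\begin{theorem}\label{thm:main}
For $j=1,2,3$, let $1<q_j<\infty$, and let $X_j$ be an infinite-dimensional $L^{q_j}$ space over a measure space or over a semifinite von Neumann algebra. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every bounded $\Pi$ there is a H\"older triple $\mathbf p$ with $\norm{S_0}_{\Pi,\mathbf p}<\infty$.
\item The same holds with the unit disc in place of $S_0$.
\item For every H\"older triple with all $p_j\ge2$ there is $C$ such that $\norm{S}_{\Pi,\mathbf p}\le C\norm{\Pi}$ for every $\Pi$ and every set $S$ that is convex or monotone.
\item $\sum_{j=1}^3 1/\max(q_j,q_j')>1$.
\end{enumerate}
\end{theorem}

Both directions hold more generally. For an infinite-dimensional space $X$, let $p(X)$ be the supremum of its types and $q(X)$ the infimum of its cotypes, and set
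\[
\rho(X)=\max\{p(X^*)',q(X^*)\}\in[2,\infty].
\]
For a UMD space this equals $\max\{p(X)',q(X)\}$.

\begin{theorem}\label{thm:nec}
Let $X_1,X_2,X_3$ be infinite-dimensional Banach spaces satisfying $\sum_j1/\rho(X_j)\le1$. Then there is a bounded trilinear form $\Pi$ such that $\norm{S_0}_{\Pi,\mathbf p}=\infty$ for every H\"older triple $\mathbf p$.
\end{theorem}

For $2\le r<\infty$, a space is \emph{$r$-intermediate} if it is isomorphic to a complex interpolation space $[X_0,\mathcal H]_{2/r}$, with $X_0$ a UMD space and $\mathcal H$ a Hilbert space.

\begin{theorem}\label{thm:suff}
Let $X_j$ be $r_j$-intermediate, and let $\mathbf p$ be a H\"older triple with
\[
\sum_{j=1}^3\frac1{\max(r_j,p_j')}>1.
\]
There is a constant $C=C(X_j,r_j,\mathbf p)$ such that $\norm{S}_{\Pi,\mathbf p}\le C\norm\Pi$ for every bounded $\Pi$ and every set $S$ that is convex or monotone.
\end{theorem}

In higher degree the good side of the threshold is empty.

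\begin{theorem}\label{thm:multi}
Let $n\ge4$, and let $X_1,\dots,X_n$ be infinite-dimensional Banach spaces. There is a bounded $n$-linear form $\Pi$ on their product such that
\begin{equation}\label{eq:multi}
\int_\R\mathrm{p.v.}\!\int_\R\Pi\big(f_1(x+t),f_2(x+2t),\dots,f_n(x+nt)\big)\frac{dt}t\,dx,
\end{equation}
defined on smooth compactly supported functions, is unbounded on $\prod_jL^{p_j}(\R;X_j)$ whenever $1\le p_j\le\infty$ and $\sum_j1/p_j=1$.
\end{theorem}

We compare these statements with earlier work. The scalar bilinear Hilbert transform was bounded by Lacey and Thiele \cite{LT}. Its Banach-valued theory was developed in \cite{HLP,DO1,AU1,DLMV2}, under conditions of the form $\sum_j1/r_j>1$ and for a fixed nondegenerate line. In particular, the implication from (iv) to (i) is contained in \cite{AU1,DLMV2}. To our knowledge, the necessity of such a condition had not been established. Theorem \ref{thm:nec} shows, for instance, that the transform is unbounded for suitable forms on $\ell^3\times\ell^3\times\ell^3$ and on $\ell^{3/2}\times\ell^{3/2}\times\ell^{3/2}$. The first example is a discrete reading of the bi-parameter counterexample of Muscalu, Pipher, Tao and Thiele \cite{MPTT}. The Hausdorff--Young inequality and the Maurey--Pisier theorem carry it to all spaces on that side of the threshold.

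Theorem \ref{thm:suff} includes bounds that are uniform in the slope of a half-plane, and for Hilbert spaces it covers every H\"older triple. For scalar functions, the half-planes were treated in \cite{T,UW} and the works cited there, and the disc in the local $L^2$ range in \cite{GL}. Other classes of curves appear in \cite{ST,Ci,CHL}. We know of no earlier result for general $\Pi$ that allows a curved or degenerating boundary. Theorem \ref{thm:multi} shows that the recent scalar bound for the trilinear Hilbert transform \cite{OA} does not extend to all forms on Hilbert spaces. Its proof is in the spirit of the examples of Austin, Eisner and Tao \cite{AET}.

The proof of Theorem \ref{thm:suff} keeps the two steps and the two levels of the iterated theory, although it uses no result from \cite{F}. The new point is to measure a tile by the variation of the partial Fourier integrals over its frequency interval. This quantity is superadditive in frequency and slowly varying in space, and it does not depend on how the frequency axis is parametrized. We prove a H\"older inequality for it, Proposition \ref{prop:holder}, uniformly in the curve. The embedding step is then the variational Carleson theorem \cite{OSTTW,AU2}. Variation norms of iterated Fourier integrals were studied in \cite{DMT}. The summation by parts and the smooth truncations to a tree go back to \cite{T}; see also \cite{FST}.

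Some questions are left open. For general UMD spaces there may be a gap between Theorems \ref{thm:nec} and \ref{thm:suff}. We do not claim that the range of $\mathbf p$ is optimal. Finally, a particular form may behave better than the worst one, as the pointwise product on $\ell^3\times\ell^3\times\ell^3$ does by Fubini's theorem.

\subsection*{Guide to the paper}
Section \ref{sec:prelim} collects facts on variation norms, randomized sums and stopping regions. Section \ref{sec:holder} contains the H\"older inequality. Section \ref{sec:counter} proves Theorems \ref{thm:nec} and \ref{thm:multi}, and can be read independently. Section \ref{sec:examples} deduces Theorems \ref{thm:suff} and \ref{thm:main}. Two geometric lemmas and the variational estimate are postponed to Appendices \ref{app:geometry} and \ref{app:variation}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $X_j$ is a UMD space of cotype $r_j\in[2,\infty)$, with $\sum_j1/r_j>1$, and $\norm\Pi\le1$. Implicit constants never depend on the functions, on $\Pi$ or on the curve. We set $Y=X_3^*$ and $s=r_3'$, and we write $a\cdot b=\Pi(a,b,\cdot)\in Y$. Then $Y$ is a UMD space of type $s$, and
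\begin{equation}\label{eq:exp}
1/r_1+1/r_2>1/s.
\end{equation}
We refer to \cite{HNVW} for these notions, for the contraction principle and the Kahane--Khintchine inequality, and for the following theorem of Bourgain and McConnell. If $X$ is UMD and $\abs{m(\xi)}+\abs{\xi m'(\xi)}\lesssim1$, then $m(D)$ is bounded on $L^2(\R;X)$. We call such an $m$ a Mikhlin multiplier. The letter $M$ denotes the Hardy--Littlewood maximal operator, and the \emph{spectrum} of a function is the support of its Fourier transform.

\subsection{Variation norms}
For an interval $\omega$ and $f\in\mathcal S(X)$, let
\[
P_\omega f(x)=\int_\omega\widehat f(\xi)e^{2\pi ix\xi}\,d\xi,\qquad V^r_\omega f(x)=\sup\Big(\sum_i\norm{P_{\omega_i}f(x)}^r\Big)^{1/r}.
\]
The supremum is over finite families of disjoint subintervals of $\omega$. Clearly $(V^r_\omega f(x))^r$ is superadditive in $\omega$. We put $V^r=V^r_\R$.

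\begin{lemma}\label{lem:var}
Let $\omega$ be a bounded interval and $m\in C^1(\overline\omega)$. Then
\begin{gather}
\norm{m(D)P_\omega f(x)}\le\big(\norm m_\infty+\norm{m'}_{L^1(\omega)}\big)V^r_\omega f(x),\label{eq:bv}\\
V_\omega^rf(y)\le(1+2\pi\abs\omega\abs{x-y})\,V^r_\omega f(x).\label{eq:slow}
\end{gather}
\end{lemma}
\begin{proof}
If $\omega$ has endpoints $\alpha<\beta$, integration by parts gives
\[
m(D)P_\omega f(x)=m(\beta)P_\omega f(x)-\int_\omega m'(\xi)P_{[\alpha,\xi]}f(x)\,d\xi.
\]
This proves \eqref{eq:bv}. For \eqref{eq:slow}, apply \eqref{eq:bv} on each $\omega_i$ with $m(\xi)=e^{2\pi i(y-x)\xi}$, and use superadditivity.
\end{proof}

The next statement serves as our embedding theorem. It is essentially the result of \cite{AU2}. We derive the range that we need in Appendix \ref{app:variation}.

\begin{proposition}\label{prop:carleson}
If $X$ is $r_0$-intermediate, $r_0<r<\infty$ and $r'<p<\infty$, then $\norm{V^rf}_{L^p}\lesssim\norm f_{L^p(\R;X)}$.
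\end{proposition}

\subsection{Randomized sums}
Let $\varepsilon_n$ be independent random signs, and write $\norm{(y_n)}_{\mathrm R}=(\mathbb E\norm{\sum_n\varepsilon_ny_n}^2)^{1/2}$. The following argument goes back to \cite{CRS}; see also \cite{ALV}.

\begin{lemma}\label{lem:R}
Let $(a_n)$ be a finite sequence in $X_1$ whose supremum norm and $r_1$-variation are at most $1$. Then $\norm{(a_n\cdot b_n)}_{\mathrm R}\lesssim\norm{(b_n)}_{\mathrm R}$ for all $b_n\in X_2$.
\end{lemma}
\begin{proof}
For $l\ge0$, cut the indices into consecutive blocks, starting a new block whenever $a_n$ is more than $2^{-l}$ away from the first term of the current one. There are at most $1+2^{lr_1}$ blocks. Let $a^l_n$ be the first term of the block of $n$, and let $a^{-1}_n=0$. Then $a^l-a^{l-1}$ has norm $O(2^{-l})$ and is constant on each of $O(2^{lr_1})$ blocks $G$. The type of $Y$, H\"older's inequality and the cotype of $X_2$ give
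\[
\norm{((a_n^l-a_n^{l-1})\cdot b_n)}_{\mathrm R}\lesssim2^{-l}\Big(\sum_G\norm{(b_n)_{n\in G}}_{\mathrm R}^s\Big)^{1/s}\lesssim2^{-l}2^{lr_1(1/s-1/r_2)}\norm{(b_n)}_{\mathrm R}.
\]
This is summable in $l$ by \eqref{eq:exp}.
\end{proof}

\subsection{Stopping regions}
Dyadic intervals and their concentric dilates are closed on the left and open on the right. Let $I_0$ be a dyadic interval of length $2^{-n_0}$. A \emph{region} with top $I_0$ is a sequence
\[
I_0=E_{n_0}\supseteq E_{n_0+1}\supseteq\cdots
\]
in which $E_n$ is a union of dyadic intervals of length $2^{-n}$ and is eventually empty. Indices with $E_n=\varnothing$ are ignored. For $x\in I_0$ let $\tau(x)$ be the last $n$ with $x\in E_n$. We measure the boundary of the region by
\[
B_n(x)=\sum_{z\in\partial E_n}(1+2^n\abs{x-z})^{-2},\qquad B=\sum_nB_n.
\]

\begin{lemma}\label{lem:boundary}
We have $\norm B_{L^2}\lesssim\abs{I_0}^{1/2}$.
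\end{lemma}

The proof is in Appendix \ref{app:geometry}. Fix a Schwartz function $\varphi$ of integral $1$ with spectrum in $[-1/16,1/16]$, and put $\chi_n=1_{E_n}*2^n\varphi(2^n\cdot)$. A sequence of bounded continuous functions $(u_n)$ is \emph{adapted} to the region if, for a fixed $A$,
\[
\norm{u_n(y)}\lesssim(1+2^n\abs{x-y})^A\qquad\text{for all }x\in E_n,\ y\in\R.
\]

\begin{lemma}\label{lem:cut}
\begin{enumerate}[(i)]
\item If $(u_n)$ is adapted, then $\norm{(\chi_n-1_{E_n})u_n}\lesssim B_n$ pointwise.
\item If moreover the functions $2^{-n}K_n(2^{-n}\cdot)$ form a bounded set of Schwartz functions, then $\norm{K_n*(\chi_nu_n)-1_{E_n}(K_n*u_n)}\lesssim B_n$ pointwise.
\item Let $w_n$ be integrable scalar functions with spectrum outside $(-2^{n-3},2^{n-3})$. Suppose that $\abs{w_n(y)}\le\Theta(x)(1+2^n\abs{x-y})^A$ for all $x\in E_n$ and $y\in\R$. Then
\[
\sum_n\Big|\int_{E_n}w_n\Big|\lesssim\abs{I_0}^{1/2}\norm\Theta_{L^2(I_0)}.
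\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given $y$, let $z$ be a nearest point of $\partial E_n$. Since $1_{E_n}$ is constant within distance $\abs{y-z}$ of $y$, for every $L$ we have
\begin{equation}\label{eq:decay}
\abs{\chi_n(y)-1_{E_n}(y)}\lesssim_L(1+2^n\abs{y-z})^{-L}.
\end{equation}
Also $\norm{u_n(y')}\lesssim(1+2^n\abs{y'-z})^A$ for all $y'$. This gives (i).

In (ii), we may replace $\chi_n$ by $1_{E_n}$, by (i) and $\abs{K_n}*B_n\lesssim B_n$. The difference becomes
\[
\int K_n(y-y')\big(1_{E_n}(y')-1_{E_n}(y)\big)u_n(y')\,dy'.
\]
The integrand vanishes unless $\abs{y-y'}\ge\abs{y-z}$, and then $\abs{y'-z}\le2\abs{y-y'}$. The decay of $K_n$ yields (ii).

In (iii), the spectra force $\int\chi_nw_n=0$. Average the hypothesis over $x$ in the dyadic interval of length $2^{-n}$ that lies in $E_n$ and has endpoint $z$. We get
\[
\abs{w_n(y)}\lesssim(1+2^n\abs{y-z})^A\,2^n\int_{I_0}\frac{\Theta(x)\,dx}{(1+2^n\abs{x-z})^2}.
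\]
With \eqref{eq:decay}, this gives $\abs{\int(1_{E_n}-\chi_n)w_n}\lesssim\int_{I_0}\Theta B_n$. Sum over $n$ and use Lemma \ref{lem:boundary}.
\end{proof}

\section{A H\"older inequality along monotone curves}\label{sec:holder}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:holder}
For every H\"older triple $\mathbf p$ and every monotone set $S$,
\[
\abs{\Lambda_{S,\Pi}(f,g,h)}\lesssim\norm{V^{r_1}f}_{L^{p_1}}\norm{V^{r_2}g}_{L^{p_2}}\norm{V^{r_3}h}_{L^{p_3}}.
\]
\end{proposition}

We first localize Littlewood--Paley theory to a region. We use it to bound staircase paraproducts, and then the contribution of one tree. A decomposition into strips and trees completes the proof. Variations of $f,g,h$ are taken with exponents $r_1,r_2,r_3$ respectively, which we omit from the notation.

\subsection{Lacunary sums on a region}
Fix a smooth $\phi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put
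\[
G_n=\phi(2^{-n}D)P_{[0,\infty)}g,\qquad d_n=G_n-G_{n-1}=\psi(2^{-n}D)g,
\]
where $\psi$ is smooth and supported in $[1/4,1]$.

\begin{lemma}\label{lem:LP}
Consider a region with top $I_0$.
\begin{enumerate}[(i)]
\item Let $(u_n)$ be adapted and $Y$-valued, with $u_n$ having spectrum in $[2^{n-2},C2^n]$. Then
\[
\Big\|\sup_n1_{E_n}\Big\|\sum_{m\le n}u_m\Big\|\,\Big\|_{L^2}\lesssim\abs{I_0}^{1/2}+\big\|\norm{(1_{E_n}u_n)}_{\mathrm R}\big\|_{L^2}.
\]
\item If $V_{[0,2^n]}g\lesssim1$ on $E_n$ for every $n$, then $\big\|\norm{(1_{E_n}d_n)_{n>n_0}}_{\mathrm R}\big\|_{L^2}\lesssim\abs{I_0}^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemmas \ref{lem:cut}(i) and \ref{lem:boundary}, we may replace $1_{E_n}u_n$ by $v_n=\chi_nu_n$ on both sides. The spectrum of $v_n$ lies in $[2^{n-3},(C+1)2^n]$. Split the indices into $O(1)$ residue classes within which these intervals are separated by a factor of $4$. In one class, each partial sum of $\sum v_n$ is a smooth low-pass truncation of the whole sum, so it is dominated by $M(\norm{\sum v_n})$. The whole sum is the image of $\sum\varepsilon_nv_n$ under a Mikhlin multiplier, uniformly in the signs. Averaging over the signs and using the contraction principle proves (i).

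(ii) By Lemma \ref{lem:var}, $(d_n)$ is adapted and $\norm{G_n}\lesssim1$ on $E_n$. Hence
\[
\widetilde g=\sum_{n>n_0}\chi_nd_n=1_{I_0}(G_\tau-G_{n_0})+O(B)
\]
has $L^2$ norm $O(\abs{I_0}^{1/2})$. So does $\mathcal M\widetilde g$, where $\mathcal M=\sum_{k\in\Z}\varepsilon_k\psi(2^{-k}D)$. On spectra contained in $[2^{n-3},2^{n+1}]$, the operator $\mathcal M$ is convolution with a kernel as in Lemma \ref{lem:cut}(ii). Therefore
\[
\mathcal M\widetilde g=\sum_{n>n_0}1_{E_n}\mathcal Md_n+O(B).
\]
At a point $x\in I_0$ with $\tau(x)=n$, the sum equals $\mathcal M(G_n-G_{n_0})(x)$. This differs from $\sum_{n_0<k\le n}\varepsilon_kd_k(x)$ by a multiplier applied to $g$. That multiplier is supported in $[0,2^n]$ and vanishes outside $O(1)$ dyadic blocks near $2^{n_0}$ and $2^n$, so it has total variation $O(1)$. By \eqref{eq:bv}, the difference is $O(1)$. Thus $\sum_{n>n_0}\varepsilon_n1_{E_n}d_n$ has $L^2$ norm $O(\abs{I_0}^{1/2})$ for every choice of signs.
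\end{proof}

\subsection{Staircase paraproducts}
We ignore null sets in the frequency plane. For $\Sigma\subseteq\R^2$, let
\[
T_\Sigma(x)=\int_\Sigma\widehat f(\xi)\cdot\widehat g(\eta)\,e^{2\pi ix(\xi+\eta)}\,d\xi\,d\eta.
\]
A rectangle $R=[0,\xi]\times[0,\eta]$ is \emph{admissible at $x$} if $V_{[0,\xi]}f(x)\le1$ and $V_{[0,\eta]}g(x)\le1$. In that case $\norm{T_{R'}(x)}\le1$ for each subrectangle $R'$ of $R$. Define
\[
T^*_\Sigma(x)=\sup\{\norm{T_{\Sigma\cap R}(x)}\colon R\text{ admissible at }x\}.
\]
As before, $I_0$ is a dyadic interval of length $2^{-n_0}$.

\begin{lemma}\label{lem:steep}
Let $\alpha$ be a nondecreasing left-continuous step function on $[2^{n_0},\infty)$ with $\alpha(2^{n_0})=0$ and $\alpha(\eta)\le2\eta$. Suppose that it has $O(1)$ jumps in each $[2^n,2^{n+1}]$. Then $\Sigma=\{\eta>2^{n_0},\ 0<\xi<\alpha(\eta)\}$ satisfies $\norm{T^*_\Sigma}_{L^2(I_0)}\lesssim\abs{I_0}^{1/2}$. The same holds for the mirror image of $\Sigma$ in the diagonal.
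\end{lemma}
\begin{proof}
Our assumptions are symmetric in the indices $1$ and $2$, so we treat $\Sigma$. Put $\alpha_n=\alpha(2^n)$, $R_n=[0,\alpha_n]\times[0,2^n]$ and $\Sigma_n=\Sigma\cap R_n$. Fix $n_1\ge n_0$ such that $\widehat g$ vanishes beyond $2^{n_1}$. For $n_0\le n\le n_1$, let $E_n$ be the union of the dyadic intervals of length $2^{-n}$ in $I_0$ that contain a point at which $R_n$ is admissible. If $E_{n_0}$ is empty, then $T_\Sigma^*=0$ on $I_0$. Otherwise we have a region, and \eqref{eq:slow} gives
\begin{equation}\label{eq:own}
V_{[0,\alpha_n]}f+V_{[0,2^n]}g\lesssim1\qquad\text{on }E_n.
\end{equation}

Let $R$ be admissible at $x\in I_0$, with height greater than $2^{n_0}$. Take the largest $n\le n_1$ with $R_n\subseteq R$. Below the height $2^{n_1}$, the set $\Sigma\cap R$ is the disjoint union of $\Sigma_n$ and $O(1)$ subrectangles of $R$. Since $x\in E_n$, it suffices to estimate $\sup_n1_{E_n}\norm{T_{\Sigma_n}}$.

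Write $F_n=P_{[0,\alpha_n]}f$ and $e_n=P_{[0,2^n]}g-G_n$. The spectrum of $e_n$ lies in $[2^{n-1},2^n]$. For $n>n_0$,
\[
T_{\Sigma_n}-T_{\Sigma_{n-1}}=F_{n-1}\cdot(d_n+e_n-e_{n-1})+\varrho_n,
\]
where $\varrho_n$ is a sum of $O(1)$ products $P_\omega f\cdot P_{\omega'}g$ with $\omega\subseteq[\alpha_{n-1},\alpha_n]$ and $\omega'\subseteq[2^{n-1},2^n]$. Summation by parts gives
\[
T_{\Sigma_n}=F_n\cdot e_n-F_{n_0}\cdot e_{n_0}+\sum_{n_0<m\le n}u_m,
\]
where
\[
u_m=F_{m-1}\cdot d_m+\varrho_m-(F_m-F_{m-1})\cdot e_m.
\]
The first two terms of $T_{\Sigma_n}$ are $O(1)$ on $E_n$. By \eqref{eq:own} and Lemma \ref{lem:var}, $(u_m)$ is adapted, and $u_m$ has spectrum in $[2^{m-2},3\cdot2^m]$. Moreover
\[
\norm{u_m-F_{m-1}\cdot d_m}\lesssim V_{[\alpha_{m-1},\alpha_m]}f\ V_{[2^{m-1},2^m]}g.
\]
By superadditivity, \eqref{eq:own}, \eqref{eq:exp} and H\"older's inequality, the right-hand side has $\ell^s$ norm $O(1)$ over $m\le\tau(x)$. The sequence $(F_{m-1}(x))_{m\le\tau(x)}$ has supremum norm and $r_1$-variation $O(1)$. The type of $Y$ and Lemma \ref{lem:R} now give, pointwise on $I_0$,
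\[
\norm{(1_{E_m}u_m)_{m>n_0}}_{\mathrm R}\lesssim1+\norm{(1_{E_m}d_m)_{m>n_0}}_{\mathrm R}.
\]
The two parts of Lemma \ref{lem:LP} finish the proof.
\end{proof}

We now remove all restrictions on the slope of the staircase.

\begin{lemma}\label{lem:stair}
Let $0=\xi_0<\dots<\xi_L$ and $0=\eta_0<\dots<\eta_L$. Suppose that $O(1)$ of the numbers $t_l=\xi_l+\eta_l$ lie in $[0,2^{n_0}]$, and $O(1)$ of them in each $[2^n,2^{n+1}]$ with $n\ge n_0$. With $\eta_{L+1}=\infty$, let
\[
\Sigma=\bigcup_{l\le L}(0,\xi_l)\times(\eta_l,\eta_{l+1}).
\]
Then $\norm{T^*_\Sigma}_{L^2(I_0)}\lesssim\abs{I_0}^{1/2}$.
\end{lemma}
\begin{proof}
The positive quadrant is the disjoint union of $Q=(0,2^{n_0}]^2$ and
\[
\mathcal U=\bigcup_{n\ge n_0}(0,2^n]\times(2^n,2^{n+1}],\qquad\mathcal L=\bigcup_{n\ge n_0}(2^n,2^{n+1}]\times(0,2^{n+1}].
\]
Hence
\[
1_\Sigma=1_{\Sigma\cap Q}+1_{\Sigma\cap\mathcal U}+1_{\mathcal L}-1_{\mathcal L\setminus\Sigma}.
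\]
The first set is a union of $O(1)$ rectangles. The second is of the form in Lemma \ref{lem:steep}. Indeed, a jump of its profile at $\eta_l\in(2^n,2^{n+1})$ requires $\xi_{l-1}<2^n$. Then $t_{l-1}\le2^{n+2}$ and $t_l\ge2^n$, which leaves $O(1)$ values of $l$.

The last two sets are mirror images of sets of that form. This is clear for $\mathcal L$. The complement of $\Sigma$ is given by $\eta<\eta_l$ over $\xi_{l-1}<\xi<\xi_l$, for $1\le l\le L+1$ with $\xi_{L+1}=\infty$. So a jump of the profile of $\mathcal L\setminus\Sigma$ at $\xi_l\in(2^n,2^{n+1})$ requires $\eta_l<2^{n+1}$, and then $2^n\le t_l\le2^{n+2}$.
\end{proof}

\subsection{The estimate on a single tree}
Let $\gamma_1,\gamma_2$ be increasing homeomorphisms of $\R$ with $\gamma_1(t)+\gamma_2(t)=t$. For an interval $J$ of parameters, put $f_J=P_{\gamma_1(J)}f$ and $g_J=P_{\gamma_2(J)}g$, and
\[
v_1(x,J)=V_{\gamma_1(J)}f(x),\qquad v_2(x,J)=V_{\gamma_2(J)}g(x),\qquad v_3(x,J)=V_{-J}h(x).
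\]
The intervals $\gamma_i(J)$ are no longer than $J$, so \eqref{eq:slow} gives
\begin{equation}\label{eq:slowJ}
v_j(y,J)\le(1+2\pi\abs J\abs{x-y})\,v_j(x,J).
\end{equation}

Let $J$ be dyadic, with left and right halves $J_-$ and $J_+$. By monotonicity, the spectrum of $f_{J_-}\cdot g_{J_+}$ lies in $\overline J$. Let $h_J$ be obtained from $h$ by a smooth multiplier equal to $1$ on $-\frac32J$ and supported in $-2J$. We take these multipliers to be translates and dilates of one function. Set
\[
\lambda_J=\Pi(f_{J_-},g_{J_+},h_J).
\]
Then $\int\lambda_J=\Lambda_{\gamma_1(J_-)\times\gamma_2(J_+),\Pi}(f,g,h)$, and $\abs{\lambda_J(x)}\lesssim\prod_jv_j(x,2J)$.

For $\zeta\in\R$, let $\mathcal W_n(\zeta)$ be the set of dyadic $J$ of length $2^n$ with $\zeta\in2J$. Let $W_n$ be the union of these $J$, and let $W_n^*$ be the union of their doubles. The next lemma is proved in Appendix \ref{app:geometry}.

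\begin{lemma}\label{lem:windows}
\begin{enumerate}[(i)]
\item The set $\mathcal W_n(\zeta)$ consists of two adjacent intervals. The point $\zeta$ lies in $W_n$, at a distance between $2^{n-1}$ and $2^{n+1}$ from each endpoint.
\item We have $W_{n-1}\subseteq W_n$.
\item If $\abs{\zeta-\zeta'}\le2^{n+1}$, then $\mathcal W_m(\zeta)=\mathcal W_m(\zeta')$ for all $m\ge n+3$ with at most one exception.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:tree}
Fix $\zeta$ and a region with top $I_0$. Suppose that $v_j(x,W_n^*)\le\sigma_j$ for all $j$, all $n$ and all $x\in E_n$. Then
\[
\Big|\sum_n\int_{E_n}\sum_{J\in\mathcal W_n(\zeta)}\lambda_J\Big|\lesssim\sigma_1\sigma_2\sigma_3\abs{I_0}.
\]
\end{proposition}
\begin{proof}
We normalize $\sigma_j=1$. After modulating the functions and translating the curve and the parameter grid, we may assume that $\zeta=\gamma_1(0)=\gamma_2(0)=0$. Put
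\[
u_n=\sum_{J\in\mathcal W_n}f_{J_-}\cdot g_{J_+},\qquad U_n=\sum_{m=n_0}^nu_m,\qquad U^*=\sup_n1_{E_n}\norm{U_n}.
\]
The spectra of $u_n$ and $U_n$ lie in $\overline{W_n}\subseteq[-2^{n+1},2^{n+1}]$. By \eqref{eq:slowJ}, $(u_n)$ is adapted with $A=2$.

\textbf{Step 1.} We show that $\norm{U^*}_{L^2}\lesssim\abs{I_0}^{1/2}$. We call \emph{cells} the four quarters of $W_{n_0}$ and, for each $m>n_0$, the two quarters of $W_m$ outside $W_{m-1}$. The cells contained in $W_n$ partition it. If $J<J'$ are the two halves of $W_n$, then
\begin{equation}\label{eq:cells}
U_n+f_J\cdot g_{J'}=\sum_{\substack{K<K'\text{ cells in }W_n}}f_K\cdot g_{K'}.
\end{equation}
Indeed, pairs of cells in different quarters of $W_n$ contribute $u_n+f_J\cdot g_{J'}$. Pairs in the same quarter contribute $U_{n-1}$, by induction.

Cut the cell containing $0$ at that point. This changes the sum in \eqref{eq:cells} by at most one product. The pairs with $K$ to the left and $K'$ to the right of $0$ add up to one more product. These products, and $f_J\cdot g_{J'}$, have norm at most $1$ on $E_n$.

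Let $0=t_0<t_1<\cdots$ be the endpoints of the cells to the right of $0$. By Lemma \ref{lem:windows}, the cells added at a scale $m>n_0$ have endpoints of modulus between $2^{m-2}$ and $2^{m+1}$. Hence Lemma \ref{lem:stair}, with $\xi_l=\gamma_1(t_l)$ and $\eta_l=\gamma_2(t_l)$, applies. If $t_l$ is the right endpoint of $W_n$, the pairs to the right of $0$ contribute $T_{\Sigma\cap R}$ with $R=[0,\xi_l]\times[0,\eta_l]$. This rectangle is admissible at each point of $E_n$. The pairs to the left of $0$ take the same form after reflecting $x$ and exchanging $f$ and $g$. Lemma \ref{lem:stair} proves the claim.

\textbf{Step 2.} Let $H_n$ be obtained from $h$ by a smooth multiplier of total variation $O(1)$, supported in $-W_n^*$ and equal to $1$ within distance $2^{n-2}$ of $-W_n$. The sequence $(H_n)$ is adapted. For $J\in\mathcal W_n$, the function $\Pi(f_{J_-},g_{J_+},h_J-H_n)$ has spectrum outside $(-2^{n-2},2^{n-2})$. By Lemma \ref{lem:cut}(iii) with constant $\Theta$, replacing every $h_J$ by $H_n$ costs $O(\abs{I_0})$. Summation by parts turns what remains into
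\[
\sum_n\int_{E_n}\langle u_n,H_n\rangle=\int_{I_0}\langle U_\tau,H_\tau\rangle-\sum_{n>n_0}\int_{E_n}\langle U_{n-1},H_n-H_{n-1}\rangle.
\]
The first term on the right is $O(\abs{I_0})$ by Step 1.

The integrand of the second has spectrum outside $(-2^{n-3},2^{n-3})$. The function $u_m'$ is the convolution of $u_m$ with $2^m$ times a Schwartz kernel at scale $2^{-m}$. Hence $\norm{u_m'(y)}\lesssim2^m(1+2^m\abs{x-y})^2$ for $x\in E_m$. Integrating and summing over $m<n$, we obtain
\[
\norm{U_{n-1}(y)}\le U^*(x)+C(1+2^n\abs{x-y})^3\qquad\text{for }x\in E_n,\ y\in\R.
\]
So Lemma \ref{lem:cut}(iii) applies with $\Theta=C(1+U^*)$. By Step 1, the second term is also $O(\abs{I_0})$.
\end{proof}

\subsection{Decomposition into strips and trees}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
\textbf{Step 1: tiles.} Up to a null set, $S$ is the epigraph of a nondecreasing function with values in $[-\infty,\infty]$. Truncate this function, mollify it and add a small linear term. By dominated convergence, we may assume that it is an increasing homeomorphism. We parametrize its graph by $t=\xi+\eta$, so that
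\[
S=\{(\gamma_1(t),\gamma_2(t'))\colon t<t'\}
\]
with $\gamma_1,\gamma_2$ as above. After a modulation and the corresponding translation of the curve, only positive $t,t'$ matter. For $0\le t<t'$ there is exactly one dyadic $J$ with $t\in J_-$ and $t'\in J_+$. Therefore
\[
\Lambda_{S,\Pi}(f,g,h)=\lim_{N\to\infty}\sum_{2^{-N}\le\abs J\le2^N}\int\lambda_J.
\]
Fix $N$. A \emph{tile} is a product $I\times J$ of dyadic intervals with $\abs I\abs J=1$ and $2^{-N}\le\abs J\le2^N$. Its contribution is $\int_I\lambda_J$. The sum over all tiles converges absolutely, since only finitely many $\lambda_J$ are nonzero.

\textbf{Step 2: strips.} Normalize the three norms on the right-hand side of the proposition to be $1$. Then
\[
V=(V^{r_1}f)^{p_1}+(V^{r_2}g)^{p_2}+(V^{r_3}h)^{p_3}
\]
has integral $3$. It is positive almost everywhere, because $f$ is analytic and nonzero. For $m\in\Z$, let $\Omega_m$ be the union of the dyadic intervals on more than half of which $V>2^m$. Then $\abs{\Omega_m}\le2\abs{\{V>2^m\}}$. The families
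\[
\mathcal I_m=\{I\text{ dyadic}\colon I\subseteq\Omega_{m-1},\ I\not\subseteq\Omega_m\}
\]
partition the dyadic intervals, and $V\le2^m$ on at least half of each $I\in\mathcal I_m$. It suffices to show that the tiles with $I\in\mathcal I_m$ contribute $O(2^m\abs{\Omega_{m-1}})$, since these bounds add up to $O(\int V)$. From now on we consider only these tiles.

\textbf{Step 3: trees.} The function
\[
w(x,J)=\sum_{j=1}^3\big(2^{-m/p_j}v_j(x,J)\big)^{r_j}
\]
is superadditive in $J$, and $w(x,\R)\le3$ when $V(x)\le2^m$. A tile $I\times J$ is \emph{$k$-large} if $w(x,2J)>2^{-k}$ for all $x\in I$. No tile is $(-2)$-large. By \eqref{eq:slowJ}, a tile with nonzero contribution is $k$-large for some $k$, and a tile that is not $(k-1)$-large satisfies
\begin{equation}\label{eq:size}
v_j(x,2J)\lesssim2^{m/p_j-k/r_j}\qquad\text{for all }x\in I\text{ and all }j.
\end{equation}

For each $k\ge-1$, go through the $k$-large tiles in order of increasing $\abs J$. Select a tile if $I\times2J$ is disjoint from the corresponding rectangles of the tiles already selected for this $k$. By superadditivity, at most $3\cdot2^k$ selected tiles lie above a point where $V\le2^m$. Hence
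\begin{equation}\label{eq:count}
\sum_{I\times J\text{ selected for }k}\abs I\le6\cdot2^k\abs{\Omega_{m-1}}.
\end{equation}
In particular, finitely many tiles are selected for each $k$.

To a selected tile $I_0\times J_0$ we attach two trees of \emph{level} $k$,
\[
\mathcal T(I_0,\zeta)=\{I\times J\colon I\subseteq I_0,\ \zeta\in2J\},
\]
where $\zeta$ is the midpoint of the first or of the last quarter of $2J_0$. These trees contain all $k$-large tiles. Indeed, for such a tile, $I\times2J$ meets $I_0\times2J_0$ for a selected tile with $\abs{J_0}\le\abs J$. Then $I\subseteq I_0$. The interval $2J$ is no shorter than $2J_0$ and has endpoints in $\frac12\abs{J_0}\Z$, so it contains the first or the last quarter of $2J_0$.

List all trees in order of increasing level, and assign each tile to the first tree that contains it. A tile assigned to a tree of level $k$ is not $(k-1)$-large, so it satisfies \eqref{eq:size}.

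\textbf{Step 4: summation.} Fix a tree $\mathcal T(I_0,\zeta)$ of level $k$, with $\abs{I_0}=2^{-n_0}$. For $x\in I_0$ and $n\ge n_0$, consider the two rectangles $I\times J$ with $I\ni x$ dyadic, $\abs I=2^{-n}$ and $J\in\mathcal W_n(\zeta)$. Let $E_n$ be the set of $x$ for which, at every scale from $n_0$ to $n$, both rectangles are tiles assigned to this tree. Unless $E_{n_0}$ is empty, these sets form a region. The bound \eqref{eq:size} for the two tiles implies the same bound for $v_j(x,W_n^*)$ on $E_n$. By Proposition \ref{prop:tree}, the tiles counted by the region contribute
\begin{equation}\label{eq:onetree}
O\big(2^m\,2^{-k(1/r_1+1/r_2+1/r_3)}\abs{I_0}\big).
\end{equation}

We claim that at most $8$ further tiles assigned to this tree lie above each $x\in I_0$. Let $n$ be the first scale with $x\notin E_n$, and let $I\ni x$ be dyadic of length $2^{-n}$. If $n>N$ or $I\subseteq\Omega_m$, then no tile of this or a later scale above $x$ is under consideration. Otherwise some $I\times J$ with $J\in\mathcal W_n(\zeta)$ belongs to an earlier tree $\mathcal T(I',\zeta')$. Then $I\subseteq I'$ and $\abs{\zeta-\zeta'}\le2^{n+1}$. By Lemma \ref{lem:windows}(iii), the earlier tree contains both tiles above $x$ at all scales from $n+3$ on, with at most one exception. This proves the claim. By \eqref{eq:size} and the pointwise bound for $\lambda_J$, these further tiles also contribute at most \eqref{eq:onetree}.

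Combining \eqref{eq:count} and \eqref{eq:onetree}, we bound the tiles with $I\in\mathcal I_m$ by a constant times
\[
2^m\abs{\Omega_{m-1}}\sum_{k\ge-1}2^{k(1-1/r_1-1/r_2-1/r_3)}\lesssim2^m\abs{\Omega_{m-1}}.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{sec:counter}

We now drop the standing assumptions on the spaces. We use the Maurey--Pisier theorem \cite{MP}, together with Dvoretzky's theorem, in the following form. An infinite-dimensional space $Z$ contains a $2$-isomorphic copy of $\ell^t_N$ for every $N$ and every $t\in\{p(Z),2,q(Z)\}$. We apply it to $Z=X^*$. An embedding $\ell^t_N\to X^*$ is the adjoint of an operator on $X$. So for each such $t$ and $N$ there is an operator
\begin{equation}\label{eq:quot}
Q\colon X\to\ell^{t'}_N,\qquad\norm Q\le2,
\end{equation}
under which every unit vector has a preimage of norm at most $2$.

\begin{lemma}\label{lem:char}
Let $X$ be infinite-dimensional, $2\le\kappa\le\rho(X)$ and $N\ge1$. There are an operator $T\colon X\to\ell^\kappa_N$ with $\norm T\le4$ and an $X$-valued trigonometric polynomial $u$ with $\sup_x\norm{u(x)}\le6$ such that
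\begin{equation}\label{eq:char}
Tu(x)=N^{-1/\kappa}\big(e^{2\pi inx}\big)_{n=1}^N\qquad\text{for all }x.
\end{equation}
\end{lemma}
\begin{proof}
We first find $T$ and vectors $u_k$ of norm at most $2$ that satisfy \eqref{eq:char} at the points $x=k/4N$, $1\le k\le4N$. Write $\rho=\rho(X)$.

\textbf{Case I: $\rho=p(X^*)'$.} Take $Q\colon X\to\ell^\rho_N$ as in \eqref{eq:quot}, and put $T=N^{1/\rho-1/\kappa}Q$. H\"older's inequality gives $\norm T\le2$. Let $u_k$ be a preimage under $Q$ of the unit vector $N^{-1/\rho}(e^{2\pi ink/4N})_n$.

\textbf{Case II: $\rho=q(X^*)$.} Take $Q\colon X\to\ell^{\rho'}_{4N}$ as in \eqref{eq:quot}, and put
\[
(Ta)_n=N^{-1/\kappa}\sum_{k=1}^{4N}(Qa)_k\,e^{2\pi ink/4N}.
\]
Since $\rho'\le\kappa'\le2$, the Hausdorff--Young inequality on $\Z/4N\Z$ gives $\norm T\le4$. Let $u_k$ be a preimage of the $k$-th basis vector.

In both cases, let $\Phi_L$ be the Fej\'er kernel with coefficients $(1-\abs n/L)_+$, and define
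\[
u(x)=\frac1{4N}\sum_{k=1}^{4N}(2\Phi_{2N}-\Phi_N)\Big(x-\frac k{4N}\Big)u_k.
\]
The kernel $2\Phi_{2N}-\Phi_N$ has coefficients $1$ for $\abs n\le N$ and $0$ for $\abs n\ge2N$, which gives \eqref{eq:char}. Each Fej\'er kernel is nonnegative and has mean $1$ over the sample points, which gives $\norm{u(x)}\le6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By continuity, there are $\kappa_j\in[2,\rho(X_j)]$ with $\sum_j1/\kappa_j=1$. At most one of them is infinite. The theorem of Lacey and Thiele \cite{LT} bounds the scalar bilinear Hilbert transform from $L^a\times L^b$ to $L^c$ when $1<a,b\le\infty$, $1/a+1/b=1/c$ and $2/3<c<\infty$. We claim that, as a consequence,
\[
\mathfrak b(a_1,a_2,a_3)=\sum_{n\in\Z}\sum_{m\ne0}\frac{a_1(n-m)\,a_2(n+m)\,a_3(n)}m
\]
is bounded on finitely supported sequences in $\ell^{\kappa_1}\times\ell^{\kappa_2}\times\ell^{\kappa_3}$. To see this, fix a smooth even $\chi\ge0$ supported in $[-1/8,1/8]$ with $\chi(0)>0$. Apply the scalar theorem to the functions $\sum_na_j(n)\chi(\cdot-n)$. The result is the same sum with $1/m$ replaced by $c_0/m+O(m^{-2})$, where $c_0>0$. The term $m=0$ vanishes by symmetry, and H\"older's inequality controls the error.

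Take $T_j$ and $u_j$ from Lemma \ref{lem:char} with $\kappa=\kappa_j$. The forms
\[
\Pi_N(a_1,a_2,a_3)=\mathfrak b(T_1a_1,T_2a_2,T_3a_3)
\]
are bounded uniformly in $N$. Fix $\phi\ne0$ such that $\widehat\phi$ is smooth, even, nonnegative and supported in $(-1/2,1/2)$. Set
\[
f_1^N=\phi u_1,\qquad f_2^N=\phi u_2,\qquad f^N_3(x)=\phi(x)u_3(-2x).
\]
These functions are bounded in every $L^p$, uniformly in $N$.

By \eqref{eq:char}, the term $(n,m)$ in $\Lambda_{S_0,\Pi_N}(f_1^N,f_2^N,f_3^N)$ involves the modulations of $\phi$ by $n-m$, $n+m$ and $-2n$, with coefficient $1/(Nm)$. On its frequency support, $\abs{\eta-\xi-2m}<1$. So the term vanishes for $m<0$, and equals $(Nm)^{-1}\int\phi^3$ for $m>0$. It is present when $1\le n-m$ and $n+m\le N$. Since $\int\phi^3>0$, for large $N$ we obtain
\[
\Lambda_{S_0,\Pi_N}(f_1^N,f_2^N,f_3^N)=\Big(\int\phi^3\Big)\sum_{1\le m<N/2}\frac{N-2m}{Nm}\gtrsim\log N.
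\]
Thus the continuous functionals $\Pi\mapsto\Lambda_{S_0,\Pi}(f_1^N,f_2^N,f_3^N)$ on the Banach space of bounded trilinear forms have unbounded norms. By the uniform boundedness principle, their values are unbounded at some $\Pi$. This form works for every $\mathbf p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The form
\[
\mathfrak c(a_1,\dots,a_n)=\sum_{k,m\in\Z}\sgn(m)\prod_{j=1}^na_j(k+jm)
\]
has norm at most $1$ on $(\ell^2)^n$. Indeed, bound the factors with $j>4$ by their supremum, and apply the Cauchy--Schwarz inequality to the products $a_1a_2$ and $a_3a_4$. Take $Q_j\colon X_j\to\ell^2_N$ as in \eqref{eq:quot}, and let $u_{j,k}$ be preimages of the basis vectors. With $\chi$ as in the previous proof, put
\[
\Pi_N=\mathfrak c\circ(Q_1,\dots,Q_n),\qquad f_j^N=\sum_{k=1}^N\chi(\cdot-k)\,u_{j,k}.
\]
Then $\norm{\Pi_N}\le2^n$ and $\prod_j\norm{f_j^N}_{L^{p_j}}\lesssim N$. For these data, \eqref{eq:multi} equals
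\[
\sum_{k,m}\sgn(m)\iint\prod_{j=1}^n\chi\big(x-k+j(t-m)\big)\frac{dt}t\,dx,
\]
where the sum is over $m\ne0$ and $k$ such that $1\le k+jm\le N$ for all $j$. On the support of the integrand $\abs{t-m}\le1/4$, so each term is positive and comparable to $1/\abs m$. There are at least $N/2$ values of $k$ for each $\abs m\le N/2n$. The sum is therefore $\gtrsim N\log N$. We divide by $N$ and conclude by the uniform boundedness principle as before.
\end{proof}

\section{Examples}\label{sec:examples}

We apply Proposition \ref{prop:holder} first to intermediate spaces and then to Lebesgue spaces.

\subsection{Intermediate spaces and convex sets}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Choose $\widetilde r_j>\max(r_j,p_j')$ with $\sum_j1/\widetilde r_j>1$. By interpolation, $X_j$ is a UMD space of cotype $\widetilde r_j$. Propositions \ref{prop:holder} and \ref{prop:carleson} give the theorem for monotone sets.

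Write $(\xi_1,\xi_2,\xi_3)=(\xi,\eta,-\xi-\eta)$. The hypotheses and the definition of $\Lambda_{S,\Pi}$ are symmetric in the three indices. So the theorem also holds for sets that are monotone in the coordinates $(\xi_i,\xi_j)$, for any $i\ne j$.

Now let $K$ be convex. We may assume that it is nonempty and closed. The linear functionals
\[
\xi_1,\ -\xi_3,\ \xi_2,\ -\xi_1,\ \xi_3,\ -\xi_2
\]
span six rays, listed in cyclic order, which cut the dual plane into six closed sectors. For a ray or a sector $\sigma$, let
\[
K_\sigma=\{z\in\R^2\colon\ell(z)>\sup\nolimits_K\ell\text{ for some }\ell\in\sigma\}.
\]
Each $\sigma$ consists of functionals $a\xi_j-b\xi_i$ with $a,b\ge0$, for one pair $i\ne j$. Hence $K_\sigma$ is monotone in the coordinates $(\xi_i,\xi_j)$.

We claim the Brianchon--Gram type identity
\[
1_K=1-\sum_{\sigma\text{ sector}}1_{K_\sigma}+\sum_{\sigma\text{ ray}}1_{K_\sigma}.
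\]
On $K$ both sums vanish. If $z\notin K$, the functionals with $\ell(z)>\sup_K\ell$ form a nonempty convex cone that contains no two opposite vectors. Such a cone meets a chain of consecutive sectors and exactly the rays between them. So it meets one more sector than it meets rays, and the identity follows. Each term on the right satisfies the required bound.
\end{proof}

\subsection{Commutative and noncommutative Lebesgue spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (iv), and choose $r_j>\max(q_j,q_j')$ with $\sum_j1/r_j>1$. Then $L^{q_j}=[L^{t_j},L^2]_{2/r_j}$ for some $t_j\in(1,\infty)$, and $L^{t_j}$ is a UMD space, also in the noncommutative case \cite{HNVW}. If $p_j\ge2$, then $p_j'\le2<r_j$. So Theorem \ref{thm:suff} gives (iii).

Statement (iii), with $\mathbf p=(3,3,3)$, contains (ii).

The quantity $\norm S_{\Pi,\mathbf p}$ is invariant under translations and dilations of $S$. The half-plane $S_0$ is an increasing union of discs. So (ii) implies (i) by dominated convergence.

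Finally, $X_j^*$ is an infinite-dimensional $L^{q_j'}$ space, and hence contains $\ell_N^{q_j'}$ isometrically for every $N$. Thus $\rho(X_j)\ge\max(q_j,q_j')$. If (iv) fails, Theorem \ref{thm:nec} shows that (i) fails.
\end{proof}

\appendix

\section{Geometry of regions and trees}\label{app:geometry}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Call a dyadic interval $Q\subseteq I_0$ of length $2^{-j}$ \emph{stopped} if $Q\cap E_j=\varnothing$. Let $\mathcal Q$ consist of $I_0$ and the maximal stopped intervals. Each point lies in at most two members of $\mathcal Q$.

Every $z\in\partial E_n$ is an endpoint of some $Q\in\mathcal Q$ with $\abs Q\ge2^{-n}$. Indeed, of the two dyadic intervals of length $2^{-n}$ adjacent to $z$, one lies in $E_n$. The other lies outside $I_0$ or in a maximal stopped interval, which is disjoint from $E_n$. Put
\[
A_{z,n}=\{x\in Q\colon2^{-n-1}<\abs{x-z}\le2^{-n}\}.
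\]
These sets have measure $2^{-n-1}$, and each point belongs to at most four of them. For $\Theta\ge0$ we conclude that
\[
\int B\,\Theta\lesssim\sum_n\sum_{z\in\partial E_n}\int_{A_{z,n}}M\Theta\lesssim\int_{I_0}M\Theta\lesssim\abs{I_0}^{1/2}\norm\Theta_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:windows}]
Let $c_n\in2^n\Z$ be determined by $\zeta\in[c_n-2^{n-1},c_n+2^{n-1})$. The intervals in $\mathcal W_n(\zeta)$ are the two with endpoint $c_n$, which gives (i). If $\widehat J$ is the parent of $J$, then $2J\subseteq2\widehat J$, which gives (ii).

For (iii), suppose that $\zeta<\zeta'$. The sets $\mathcal W_m(\zeta)$ and $\mathcal W_m(\zeta')$ differ only if $(\zeta,\zeta']$ contains an odd multiple of $2^{m-1}$. Such points for two different scales $m,m'\ge n+3$ are distinct multiples of $2^{n+2}$. They cannot both lie in an interval of length at most $2^{n+1}$.
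\end{proof}

\section{Variation norms in intermediate spaces}\label{app:variation}

We use two theorems. The first, from \cite{OSTTW}, states that $\norm{V^rf}_{L^p}\lesssim\norm f_{L^p}$ for scalar $f$, when $r>2$ and $r'<p<\infty$. The second, from \cite{HL}, concerns $Z=[X_0,\mathcal H]_\delta$ with $X_0$ a UMD space, $\mathcal H$ a Hilbert space and $0<\delta<1$. It states that $\norm{\sup_\omega\norm{P_\omega f}}_{L^p}\lesssim\norm f_{L^p(\R;Z)}$ for $1<p<\infty$.

\begin{proof}[Proof of Proposition \ref{prop:carleson}]
The first theorem extends to $\mathcal H$-valued functions. Indeed, let $\Gamma$ be a standard Gaussian vector in the finite-dimensional span of the values of $f$. Minkowski's inequality gives $V^rf\lesssim\mathbb E\,V^r\langle f,\Gamma\rangle$, and $\mathbb E\norm{\langle f,\Gamma\rangle}_{L^p}^p$ is comparable to $\norm f^p_{L^p(\R;\mathcal H)}$. This settles the case $r_0=2$.

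Let $r_0>2$ and $X=[X_0,\mathcal H]_{2/r_0}$. For small $\delta>0$, reiteration gives $X=[Z,\mathcal H]_\theta$, where $Z=[X_0,\mathcal H]_\delta$ and $\delta+\theta(1-\delta)=2/r_0$. Choose $\delta$ so small that $r\theta>2$. Since $1/p<1-1/r$, we can write
\[
\frac1p=\frac{1-\theta}{a}+\frac\theta{b},\qquad1<a<\infty,\quad(r\theta)'<b<\infty.
\]
Let $\omega_1(x),\dots,\omega_L(x)$ be disjoint intervals, depending measurably on $x$, with endpoints in a fixed finite set. By the two theorems, the linear map $f\mapsto(P_{\omega_i(x)}f(x))_{i\le L}$ is bounded
\[
L^a(\R;Z)\to L^a(\R;\ell_L^\infty(Z))\qquad\text{and}\qquad L^b(\R;\mathcal H)\to L^b(\R;\ell_L^{r\theta}(\mathcal H)),
\]
uniformly in all these choices. By complex interpolation it is bounded from $L^p(\R;X)$ to $L^p(\R;\ell^r_L(X))$. For $f\in\mathcal S(X)$, the value $P_\omega f(x)$ is continuous in the endpoints of $\omega$. So monotone convergence completes the proof.
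\end{proof}

\end{document}
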